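\documentclass[12pt,reqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Solution to the ambiguity problem\\
for cones of context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
A rational cone, or full trio, is a family of languages closed under
rational transductions. The theory of small cones, developed around
1980, leads to the question whether any cone other than the regular
languages can consist entirely of unambiguous context-free languages.
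We prove that none can.

For each alphabet we give one rational transduction \(\tau\) such that
an arbitrary language \(L\) is regular if and only if the generating
function of \(\tau(L)\) is D-finite. The transduction detects errors
in cyclic lists of words. The lists without errors are counted by
traces formed from the Hankel operator of the complement of \(L\), and
each nonzero singular value of this operator gives a singularity of
the generating function. We also show that the result fails for
bounded ambiguity: every rational transduction of
\(\{w:|w|_a\ne|w|_b\}\) is a finite union of unambiguous context-free
languages.
\end{abstract}

\section{The ambiguity problem and the main theorem}\label{sec:intro}

\subsection{The original question}

A \emph{rational transduction} is a relation between words that is
realized by a nondeterministic finite transducer. A \emph{cone} is a
family of languages that contains a nonempty language and is closed
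under taking images by rational transductions. The regular languages
form the smallest cone. If \(L\) is context-free and nonempty, its
images form a cone of context-free languages \cite{ref:berstel}.

Autebert, Beauquier, Boasson, and Latteux \cite{ref:abbl} studied how
closely a larger cone of context-free languages can resemble the
regular languages; see also the problem list \cite{ref:abbn}. We
consider the question from this circle of problems that concerns
ambiguity. (The formulation is ours, and has not been compared with the
wording of those papers.)
\begin{quote}
Is there a cone, other than the regular languages, in which every
language has an unambiguous context-free grammar?
\end{quote}

A context-free language with no unambiguous grammar is
\emph{inherently ambiguous}. A language has \emph{bounded ambiguity}
if, for some integer \(k\), it has a context-free grammar in which no
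word has more than \(k\) parse trees. We show that the answer to the
question is no, and that it becomes yes if bounded ambiguity is
allowed.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every nonregular context-free language is mapped by some
rational transduction onto an inherently ambiguous context-free
language over \(\{0,1\}\).
\item[(b)] There is a nonregular context-free language all of whose
images under rational transductions have bounded ambiguity.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

Alphabets are finite and nonempty. We write \(|w|\) for the length of
a word \(w\), and \(|w|_a\) for the number of occurrences of \(a\) in
it. The \emph{generating function} of a language \(K\) is
\[
 f_K(z)=\sum_{w\in K}z^{|w|}.
\]
A power series is \emph{D-finite} if it satisfies a nonzero homogeneous
linear differential equation with polynomial coefficients. Algebraic
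series are D-finite, and D-finiteness is preserved by linear
combinations and by the substitution \(z\mapsto z^2\)
\cite{ref:stanley}. By the theorem of Chomsky and Sch\"utzenberger
\cite{ref:cs}, the generating function of an unambiguous context-free
language is algebraic. Part~(a) will therefore follow from the next
statement, in which \(L\) need not be context-free or even computable.

\begin{theorem}\label{thm:dfinite}
For every alphabet \(\Sigma\) there is a rational transduction \(\tau\)
such that, for every \(L\subseteq\Sigma^*\),
\[
 L\text{ is regular}
 \quad\Longleftrightarrow\quad
 f_{\tau(L)}\text{ is D-finite}.
\]
\end{theorem}

Consider the bipartite graph with one copy of \(\Sigma^*\) on each
side, in which \(u\) is joined to \(v\) when \(uv\notin L\). A closed
walk in this graph can be written as a list of words. A list fails to
describe a closed walk when one of the required concatenations belongs
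to \(L\). Section~\ref{sec:transducer} arranges the list so that a
transducer can guess this concatenation. The language \(\tau(L)\)
consists of the lists that fail.

Section~\ref{sec:traces} counts the remaining lists by traces of powers
of an operator. This operator is positive semidefinite for real values
of its parameter, and has infinite rank if \(L\) is not regular.
Section~\ref{sec:poles} shows that each of its nonzero eigenvalues
passes through \(1\) as the parameter increases, and that the resulting
singularities cannot cancel. This proves Theorem~\ref{thm:dfinite}.

Section~\ref{sec:bounded} is independent of the preceding sections. It
treats the cone generated by \(\{w:|w|_a\ne|w|_b\}\), where a fixed
number of deterministic counters turn out to suffice for finding
errors. Section~\ref{sec:mainproof} deduces both parts of
Theorem~\ref{thm:main}.

\subsection{Earlier work}

The question cannot be settled by examining the familiar cones alone,
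because there are much smaller ones. Berstel and Boasson \cite{ref:bb}
constructed an infinite decreasing sequence of cones of context-free
languages. Kortelainen and Salmi \cite{ref:ks} proved that there is no
minimal nontrivial cone with respect to the bounded context-free
languages.

The first proofs of inherent ambiguity, by Parikh \cite{ref:parikh} and
Ogden \cite{ref:ogden}, iterate factors whose exponents are tied
together. A nonregular context-free language need not offer such
factors. An example is Goldstine's language
\[
 \{a^{n_1}b\cdots a^{n_p}b:p\geq1,\ n_j\ne j\text{ for some }j\}.
\]
Flajolet \cite{ref:flajolet} proved this and many other languages
inherently ambiguous by showing that their generating functions are
transcendental. We use one of his criteria, the presence of infinitely
many singularities. Autebert, Flajolet, and Gabarr\'o \cite{ref:afg}
showed that if the words that are not prefixes of a given infinite word
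form a context-free language, then this language is regular or
inherently ambiguous. Makarov \cite{ref:makarov} proved the inherent
ambiguity of \(\{a^ib^jc^k:i\ne j\text{ or }j\ne k\}\). Bostan,
Carayol, Koechlin, and Nicaud \cite{ref:bckn} extended Flajolet's
method to Parikh automata, using D-finite series. These results treat
languages of particular forms. We know of no earlier one that applies
to every cone.

The closest precedent for starting from an arbitrary nonregular
language is the work of Lohrey and Zetzsche \cite{ref:lz}, extended
with Kuske \cite{ref:zkl}. They proved that rational transductions and
Boolean operations generate the whole arithmetical hierarchy from any
such language. Like them, we use lists of words and the fact that there
are infinitely many Myhill--Nerode classes. Their construction
alternates transductions with complementation, which is not available
in a cone. We take a single complement, and do so by subtracting
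generating functions.

Recognizing incorrect lists by guessing one error goes back to
Hartmanis \cite{ref:hartmanis}. The connection between automata and
Hankel matrices of finite rank is due to Carlyle and Paz \cite{ref:cp}
and Fliess \cite{ref:fliess}. Balle, Panangaden, and Precup
\cite{ref:bpp} used the singular values of these matrices to
approximate weighted automata. Counting closed walks by traces is the
classical transfer-matrix method. The basis in Lemma~\ref{lem:basis} is
modelled on the minimal-span generator matrices of coding theory
\cite{ref:kso}.

\section{Testing a cycle of words with one transducer}\label{sec:transducer}

Fix an alphabet \(\Sigma\) with \(\sigma\) letters and a symbol
\(\#\notin\Sigma\). Let
\[
 \mathcal F=\bigl((\Sigma^*\#)^3\bigr)^+ .
\]
A word of this regular language consists of \(3m\) \emph{blocks} for
some \(m\geq1\). Each block is a possibly empty word over \(\Sigma\),
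and is followed by \(\#\). We name the blocks as follows:
\begin{equation}\label{eq:list}
 x=u_1\#\ \Bigl(\prod_{i=1}^{m-1}u_{i+1}\#\,v_i\#\,p_i\#\Bigr)\
   v_m\#\,p_m\#.
\end{equation}
Put \(u_{m+1}=u_1\). The \emph{tests} of \(x\) are the words
\[
 u_iv_i\quad\hbox{and}\quad u_{i+1}v_i\qquad(1\leq i\leq m).
\]
For example, when \(m=2\) we have
\(x=u_1\#u_2\#v_1\#p_1\#v_2\#p_2\#\), and the tests are \(u_1v_1\),
\(u_2v_1\), \(u_2v_2\), and \(u_1v_2\). The blocks \(p_i\) occur in no
test. For \(L\subseteq\Sigma^*\), define
\begin{equation}\label{eq:tau}
 \tau(L)=\{x\in\mathcal F:\text{some test of }x\text{ belongs to }L\}.
\end{equation}

\begin{lemma}\label{lem:transducer}
The operation \(\tau\) is given by a rational transduction that depends
only on \(\Sigma\).
\end{lemma}

\begin{proof}
Let \(\overline\Sigma\) be a disjoint copy of \(\Sigma\). Let \(R\) be
the set of words obtained from some \(x\in\mathcal F\) by choosing a
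test and putting bars on all the letters of its two blocks.

The language \(R\) is regular. A finite automaton can tell the
\(u\)-, \(v\)-, and \(p\)-blocks apart by counting separators modulo
\(3\) and guessing which two blocks come last. It guesses the two
chosen blocks and checks that exactly their letters are barred. If the
chosen \(v\)-block is the last one, the chosen \(u\)-block must be the
first or the last \(u\)-block. Otherwise it must be one of the last two
\(u\)-blocks preceding the chosen \(v\)-block. Both conditions need
only finite memory.

Let \(\varphi\) be the homomorphism that erases all unbarred symbols
and removes the bars from the others. Let \(\psi\) be the homomorphism
that only removes bars. In every test, the \(u\)-block stands to the
left of the \(v\)-block in \eqref{eq:list}. Hence \(\varphi\) maps a
word of \(R\) to its chosen test, and
\[
 \tau(L)=\psi\bigl(\varphi^{-1}(L)\cap R\bigr).
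\]
An operation of this form is a rational transduction
\cite[Chapter~III]{ref:berstel}.
\end{proof}

\section{Counting cycles by traces}\label{sec:traces}

\subsection{The facts needed about operators}

We work in the complex Hilbert space \(\ell^2(\Sigma^*)\) and identify
a bounded operator with its matrix, whose rows and columns are indexed
by words. The operator norm is written \(\|A\|\). We use the following
standard results; see \cite[Chapter~VI]{ref:rs} and
\cite[Chapters~II and~III]{ref:gk}.

\begin{enumerate}
\item[(O1)] A matrix for which
\(\|A\|_2^2=\sum_{u,v}|A(u,v)|^2\) is finite defines a compact
operator. The product of two such operators is of trace class, and its
trace norm satisfies \(\|AB\|_1\leq\|A\|_2\|B\|_2\). If \(T\) is of
trace class and \(B\) is bounded, then \(TB\) is of trace class and
\(|\tr(TB)|\leq\|T\|_1\|B\|\). The trace is the sum of the diagonal
entries in any orthonormal basis.

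\item[(O2)] The \emph{singular values} of a compact operator \(A\) are
\[
 \alpha_j(A)=\inf\{\|A-B\|:\rank B<j\}\qquad(j\geq1).
\]
They tend to zero, and all are positive if \(A\) has infinite rank.
The squares of the positive ones are the nonzero eigenvalues of
\(AA^*\), with multiplicity. For compact \(A,A'\) and bounded \(P\),
\[
 |\alpha_j(A)-\alpha_j(A')|\leq\|A-A'\|\leq\|A-A'\|_2,
 \qquad
 \alpha_j(PAP)\leq\|P\|^2\alpha_j(A).
\]

\item[(O3)] (Analytic Fredholm theorem.) Let \(T(y)\) be a holomorphic
family of compact operators on a connected open set
\(\Omega\subseteq\C\), and suppose that \(I-T(y)\) is invertible for at
least one \(y\). Then there is a set \(E\subseteq\Omega\), with no
accumulation point in \(\Omega\), such that \((I-T(y))^{-1}\) exists
and is holomorphic on \(\Omega\setminus E\).
\end{enumerate}

\subsection{The Hankel operator of the complement}

Fix \(L\subseteq\Sigma^*\). Let \(d(w)=1\) if \(w\notin L\), and
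\(d(w)=0\) otherwise. Put
\[
 \rho=\sigma^{-1/2},\qquad \Omega=\{y\in\C:|y|<\rho\}.
\]
For \(y\in\Omega\), define the matrix \(H(y)\) by
\begin{equation}\label{eq:hankel}
 H(y)(u,v)=y^{|u|+|v|}\,d(uv).
\end{equation}
Write \(H(y)=\sum_{n\geq0}y^nH_n\). There are \((n+1)\sigma^n\) pairs
\((u,v)\) with \(|u|+|v|=n\), so \(\|H_n\|_2^2\leq(n+1)\sigma^n\).
Thus \(H(y)\) is a power series that converges in the norm
\(\|\cdot\|_2\) throughout \(\Omega\). The same holds for its
transpose \(H(y)^{\mathsf T}\).

\begin{lemma}\label{lem:singular}
Suppose \(L\) is not regular. For each \(j\geq1\), the function
\(y\mapsto\alpha_j(H(y))\) is positive, continuous, and nondecreasing
on the real interval \((0,\rho)\).
\end{lemma}

\begin{proof}
Suppose that \(H(y)\) has finite rank \(r\) for some \(y\in(0,\rho)\).
The matrix \((d(uv))_{u,v}\) is obtained from it by multiplying rows
and columns by nonzero numbers. Hence some \(r\) columns of this
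zero-one matrix span all its columns. Each row is determined by its
entries in those columns, so there are at most \(2^r\) different rows.
The row indexed by \(u\) determines the quotient
\(\{v:uv\in L\}\). The Myhill--Nerode theorem now makes \(L\) regular,
contrary to the hypothesis. So \(H(y)\) has infinite rank, and its
singular values are positive.

Continuity follows from the first inequality in (O2). For
\(0<y<y'<\rho\), let \(P\) be the diagonal operator with
\(P(u,u)=(y/y')^{|u|}\). Then
\[
 H(y)=PH(y')P,\qquad \|P\|=1,
\]
and the last inequality in (O2) gives
\(\alpha_j(H(y))\leq\alpha_j(H(y'))\).
\end{proof}

\subsection{The generating function of the lists without errors}

Let \(C=\mathcal F\setminus\tau(L)\), and define
\begin{equation}\label{eq:operator}
 s(z)=\frac{z^3}{1-\sigma z},\qquad
 T(y)=s(y^2)\,H(y)H(y)^{\mathsf T}.
\end{equation}
By (O1), the family \(T(y)\) is holomorphic on \(\Omega\) in the trace
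norm. Since \(T(0)=0\), we may apply (O3). Let \(E\) be the set of
\(y\in\Omega\) for which \(I-T(y)\) is not invertible. It does not
contain \(0\) and has no accumulation point in \(\Omega\). The function
\begin{equation}\label{eq:phi}
 \Phi(y)=\tr\bigl(T(y)(I-T(y))^{-1}\bigr)
\end{equation}
is holomorphic on the connected open set \(\Omega\setminus E\).

\begin{proposition}\label{prop:count}
In a neighbourhood of \(0\), we have \(\Phi(y)=f_C(y^2)\).
\end{proposition}

\begin{proof}
A word of \(\mathcal F\) determines \(m\) and all its blocks. For fixed
\(m\), the \(3m\) separators and the \(m\) unrestricted blocks \(p_i\)
contribute the factor \(s(z)^m\) to the generating function. The word
belongs to \(C\) exactly when \(d\) takes the value \(1\) on all its
tests. Therefore
\begin{equation}\label{eq:count}
 f_C(z)=\sum_{m\geq1}s(z)^m
 \sum_{\substack{u_1,\ldots,u_m\\ v_1,\ldots,v_m}}\
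 \prod_{i=1}^m z^{|u_i|+|v_i|}\,d(u_iv_i)\,d(u_{i+1}v_i).
\end{equation}

Take \(y>0\) so small that \(f_C(y^2)\) converges and \(\|T(y)\|<1\).
All the sums below have nonnegative terms and may be rearranged.
Multiplying matrices and summing the diagonal gives
\[
 \tr\bigl((H(y)H(y)^{\mathsf T})^m\bigr)
 =\sum_{\substack{u_1,\ldots,u_m\\ v_1,\ldots,v_m}}\
 \prod_{i=1}^m H(y)(u_i,v_i)\,H(y)(u_{i+1},v_i).
\]
Each \(u_i\) and each \(v_i\) occurs twice in the product. By
\eqref{eq:hankel}, this trace is the inner sum of \eqref{eq:count} at
\(z=y^2\). It follows that
\[
 f_C(y^2)=\sum_{m\geq1}\tr\bigl(T(y)^m\bigr)=\Phi(y).
\]
Both sides are holomorphic near \(0\), so the identity extends from
small positive \(y\) to a neighbourhood of \(0\).
\end{proof}

\section{Why there are infinitely many singularities}\label{sec:poles}

\begin{lemma}\label{lem:poles}
If \(L\) is not regular, there are infinitely many points
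\(y_*\in(0,\rho)\) such that \(\Phi(y)\to+\infty\) as \(y\) increases
to \(y_*\) along the real axis.
\end{lemma}

\begin{proof}
For \(y\in(0,\rho)\) the matrix \(H(y)\) is real, so its transpose is
its adjoint. Thus \(T(y)\) is positive semidefinite, and its nonzero
eigenvalues are
\[
 \mu_j(y)=s(y^2)\,\alpha_j(H(y))^2\qquad(j\geq1).
\]
Evaluating \eqref{eq:phi} in an orthonormal basis of eigenvectors gives
\begin{equation}\label{eq:eigen}
 \Phi(y)=\sum_{j\geq1}\frac{\mu_j(y)}{1-\mu_j(y)}
 \qquad\bigl(y\in(0,\rho)\setminus E\bigr).
\end{equation}

\paragraph{Every eigenvalue passes through one.}
On \((0,\rho)\), the function \(s(y^2)\) increases strictly from \(0\)
to \(+\infty\). By Lemma~\ref{lem:singular}, each \(\mu_j\) is
continuous and also increases strictly from \(0\) to \(+\infty\).
There is therefore a unique \(y_j\in(0,\rho)\) with \(\mu_j(y_j)=1\).
For a fixed \(y\), the numbers \(\mu_j(y)\) tend to zero as
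\(j\to\infty\). Each point is thus equal to \(y_j\) for only finitely
many \(j\), and the set \(\{y_j:j\geq1\}\) is infinite.

\paragraph{The singular terms have the same sign.}
Let \(y_*\) belong to this set, and let \(y\) increase to \(y_*\).
Once \(y\) is close enough to \(y_*\) it lies outside \(E\), so
\eqref{eq:eigen} applies. There are finitely many \(j\) with
\(\mu_j(y_*)>1\), and their terms stay bounded. For every other \(j\)
we have \(0<\mu_j(y)<1\), so its term is positive. At least one of
these indices has \(\mu_j(y_*)=1\), and its term tends to \(+\infty\).
Hence the whole sum tends to \(+\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dfinite}]
Take the transduction \(\tau\) of Lemma~\ref{lem:transducer}. If \(L\)
is regular, then \(\tau(L)\) is regular, and its generating function is
rational.

Let \(L\) be nonregular, and assume that \(f_{\tau(L)}\) is D-finite.
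The series \(f_{\mathcal F}\) is rational, so
\(f_C=f_{\mathcal F}-f_{\tau(L)}\) is D-finite, and so is \(f_C(y^2)\).
By Proposition~\ref{prop:count}, there are polynomials
\(c_0,\ldots,c_r\) with \(c_r\ne0\) such that
\begin{equation}\label{eq:ode}
 c_r(y)\Phi^{(r)}(y)+\cdots+c_1(y)\Phi'(y)+c_0(y)\Phi(y)=0
\end{equation}
near \(0\). By the identity theorem, this equation holds on all of
\(\Omega\setminus E\).

Among the infinitely many points of Lemma~\ref{lem:poles}, choose a
point \(y_*\) with \(c_r(y_*)\ne0\). Choose a disc
\(B\subseteq\Omega\) centred at \(y_*\) that contains no zero of
\(c_r\) and no point of \(E\) other than \(y_*\). Since the leading
coefficient of \eqref{eq:ode} does not vanish on \(B\), a solution
defined near any point of \(B\) extends holomorphically to the whole
disc. Apply this to \(\Phi\) near a point of \(B\setminus\{y_*\}\).
The extension agrees with \(\Phi\) on \(B\setminus\{y_*\}\), because
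this set is connected. So \(\Phi\) is bounded near \(y_*\), which
contradicts the choice of \(y_*\).
\end{proof}

Two features of the list \eqref{eq:list} were needed in this argument.
The test \(u_1v_m\) closes the walk. Without it we would obtain a single
matrix coefficient of \(T(y)^m\) instead of its trace, and that
coefficient might involve only finitely many eigenvalues. The unused
blocks \(p_i\) supply the denominator of \(s\), which raises even the
smallest eigenvalues to \(1\) before \(y\) leaves \(\Omega\).

\section{Finding errors with a fixed number of counters}\label{sec:bounded}

Let
\[
 Z=\{w\in\{a,b\}^*:|w|_a\ne|w|_b\}.
\]
The cone generated by \(Z\) contains \(\{a^ib^j:i\ne j\}\) and
Goldstine's language.

\begin{theorem}\label{thm:union}
Every image of \(Z\) under a rational transduction is a finite union of
unambiguous context-free languages.
\end{theorem}

Throughout this section, \(K\subseteq\Gamma^*\) is a fixed image of
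\(Z\).

\subsection{An automaton with integer weights}

We use finite automata in which every transition reads one letter and
carries an integer \emph{weight}. Parallel transitions are allowed. The
weight of a path is the sum of the weights of its transitions.

\begin{lemma}\label{lem:weights}
There is such an automaton \(\mathcal A\), with one initial state and
one final state, in which every \(w\in\Gamma^+\) has an accepting path
of weight zero, and has an accepting path of nonzero weight exactly
when \(w\in K\).
\end{lemma}

\begin{proof}
Take a transducer that maps \(Z\) onto \(K\). We may assume that each
transition outputs at most one letter, that the only initial state
\(q_{\mathrm{in}}\) has no incoming transition, and that the only final
state \(q_{\mathrm{out}}\ne q_{\mathrm{in}}\) has no outgoing
transition. Give a transition with input \(x\) the weight
\(|x|_a-|x|_b\). Then \(w\in K\) if and only if some accepting path
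with output \(w\) has nonzero weight.

For states \(p,q\) and a letter \(c\), let \(W(p,c,q)\) be the set of
weights of paths from \(p\) to \(q\) with output \(c\). Keep two
elements of this set, or all of it if it has fewer than two. For each
element kept, give \(\mathcal A\) a transition from \(p\) to \(q\) that
reads \(c\) and has that weight. A sum of nonempty sets of integers
equals \(\{0\}\) exactly when all the sets are singletons and their
elements add up to zero. This condition is unaffected by discarding
elements as we did. Applying it to each sequence of states shows that a
nonempty word has an accepting path of nonzero weight in \(\mathcal A\)
exactly when it belongs to \(K\).

Finally, add a state \(o\). For every letter, add transitions of weight
zero from \(q_{\mathrm{in}}\) to \(o\), from \(o\) to \(o\), from \(o\)
to \(q_{\mathrm{out}}\), and from \(q_{\mathrm{in}}\) to
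\(q_{\mathrm{out}}\). An accepting path that uses one of these
transitions uses no others. This supplies the paths of weight zero and
adds no accepting path of nonzero weight.
\end{proof}

Let \(\Delta\) be the set of transitions of \(\mathcal A\), and put
\(e=|\Delta|\). For \(w\in\Gamma^+\), define a directed graph \(G_w\)
as follows. Its vertices are the pairs \((q,i)\) such that some
accepting path for \(w\) is in state \(q\) after \(i\) letters. If some
accepting path uses the transition \(t\), from \(p\) to \(q\), as its
\(i\)-th step, then \(G_w\) has an edge \((t,i)\) from \((p,i-1)\) to
\((q,i)\). This edge has the weight of \(t\), and we call \(i\) its
\emph{position}. The graph is connected and has at most \(e\) edges at
each position.

A \emph{circulation} over a field assigns a value to every edge so
that, at each vertex, the incoming and outgoing values have the same
sum. In a connected graph with \(M\) edges and \(N\) vertices, the
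circulations form a vector space of dimension \(M-N+1\), whatever the
field. The weight of a circulation over \(\Q\) is the sum, over all
edges, of the value times the weight.

\begin{lemma}\label{lem:circulation}
A word \(w\in\Gamma^+\) belongs to \(K\) if and only if \(G_w\) has a
circulation over \(\Q\) of nonzero weight.
\end{lemma}

\begin{proof}
If \(w\in K\), subtract an accepting path of weight zero from one of
nonzero weight. The paths have the same endpoints, so the difference is
a circulation, and its weight is nonzero.

If \(w\notin K\), all accepting paths have weight zero. Two directed
paths from \((q_{\mathrm{in}},0)\) to a vertex \(v\) can be completed
to accepting paths in the same way. They therefore have a common weight
\(g(v)\). An edge from \(v\) to \(v'\) has weight \(g(v')-g(v)\).
Collecting terms by vertices shows that every circulation has weight
zero.
\end{proof}

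\subsection{A basis of cycles with little overlap}

By a \emph{cycle} we mean a simple cycle of the undirected graph
underlying \(G_w\); two parallel edges form a cycle. A circulation over
\(\F_2\) is a set of edges with even degree at every vertex, and hence
is a union of edge-disjoint cycles. The positions of the edges of a
cycle form an interval of integers, which we call its \emph{range}. The
\emph{width} of the cycle is the number of positions in its range.

\begin{lemma}\label{lem:basis}
The circulations of \(G_w\) over \(\F_2\) have a basis consisting of
cycles such that each position lies in at most \(e\) of their ranges.
\end{lemma}

\begin{proof}
Among the bases consisting of cycles, choose one of least total width.
The expansion of a cycle \(Y\) in this basis involves no cycle wider
than \(Y\). Otherwise, replacing that cycle by \(Y\) would give a basis
of smaller total width.

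Suppose that position \(i\) lies in the ranges of more than \(e\) basis
cycles. Their restrictions to the edges at position \(i\) are linearly
dependent. Hence a nonempty set \(J\) of them has a sum \(X\) with no
edge at position \(i\). Let \(\lambda\) be the largest width in \(J\).
All the ranges in \(J\) contain \(i\), so the positions of \(X\) lie in
\[
 [\,i-\lambda+1,\ i-1\,]\ \cup\ [\,i+1,\ i+\lambda-1\,].
\]
Decompose \(X\) into edge-disjoint cycles. The range of each is an
interval that avoids \(i\), so each has width less than \(\lambda\).
By the first paragraph, the expansion of \(X\) involves only basis
cycles of width less than \(\lambda\). But this expansion is the sum
over \(J\), which includes a cycle of width \(\lambda\).
\end{proof}

\subsection{Writing the basis above the word}

An \emph{annotation} of \(w=c_1\cdots c_n\) adds the following data to
each letter \(c_i\): a set \(S_i\subseteq\Delta\) and, for each
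\emph{track} \(j\in\{1,\ldots,e\}\), a function
\(x_{i,j}:S_i\to\{-1,0,1\}\) and an optional end mark. Annotations are
words over a finite alphabet. Let \(\pi\) be the letter-to-letter
homomorphism that removes the added data.

We require an end mark on every track at position \(n\). The marks on a
track then divide \(\{1,\ldots,n\}\) into intervals, called
\emph{segments}. The \emph{vector} of a segment on track \(j\) takes
the value \(x_{i,j}(t)\) at \((t,i)\) when \(i\) is in the segment and
\(t\in S_i\), and is zero elsewhere. Call the annotation \emph{valid}
if the following conditions hold.
\begin{enumerate}
\item\label{cond:edges}
For each \(i\), the edges of \(G_w\) at position \(i\) are exactly the
pairs \((t,i)\) with \(t\in S_i\).
\item\label{cond:flow}
The vector of every segment is a circulation over \(\Q\), possibly
zero.
\item\label{cond:span}
The reductions of these vectors modulo \(2\) span all circulations over
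\(\F_2\).
\end{enumerate}

\begin{lemma}\label{lem:annotation}
There is a regular set \(V\) of valid annotations that \(\pi\) maps
bijectively onto \(\Gamma^+\).
\end{lemma}

\begin{proof}
We show that valid annotations exist and form a regular language, and
then select one for each word.

\paragraph{Existence.}
Take the basis of Lemma~\ref{lem:basis}, and consider its cycles in
order of the left endpoints of their ranges. When a range beginning at
\(i\) is considered, every earlier range that meets it contains \(i\).
There are at most \(e-1\) such ranges. We can therefore assign the
cycles to \(e\) tracks so that the ranges on each track are disjoint.

Traverse each cycle in either direction, giving an edge the value \(1\)
if it is followed forwards and \(-1\) if it is followed backwards. This
is a circulation over \(\Q\) whose reduction modulo \(2\) is the cycle.
Make the range a segment with this vector. Fill the unused positions of
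each track with segments whose vectors are zero. The result is valid.

\paragraph{Regularity.}
The edges at position \(i\) are determined by \(c_i\), the set of
states reachable from \(q_{\mathrm{in}}\) on \(c_1\cdots c_{i-1}\), and
the set of states from which \(c_{i+1}\cdots c_n\) leads to
\(q_{\mathrm{out}}\). A finite automaton can guess these two sequences
of sets and check them letter by letter. This verifies
condition~(\ref{cond:edges}). Condition~(\ref{cond:flow}) involves only
two consecutive positions at a time.

For condition~(\ref{cond:span}), describe a set of edges by adding a
subset of \(S_i\) to each position \(i\). Whether this set is a
circulation over \(\F_2\) is checked on consecutive positions. Describe
a linear combination of the segment vectors by adding one bit for each
track at each position, with the bit required to be constant on each
segment. Whether the combination equals the given set of edges is
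checked one position at a time. Condition~(\ref{cond:span}) says that
for every admissible labelling of the first kind there is a matching
labelling of the second kind. It is therefore regular, by closure under
Boolean operations and letter-to-letter homomorphisms.

\paragraph{Uniqueness.}
Order the alphabet of annotations, and let \(V\) contain the
lexicographically least valid annotation of each word. A finite
automaton can guess, while reading an annotation, a smaller valid
annotation of the same word. Removing the words it accepts from the
valid annotations leaves \(V\), so \(V\) is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
For \(1\leq j\leq e\), let \(V_j\) consist of the annotations in \(V\)
in which some segment on track \(j\) has a vector of nonzero weight.

A deterministic pushdown automaton accepts \(V_j\). It checks
membership in \(V\) with its finite control, and keeps an integer whose
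absolute value is on the stack and whose sign is in the control. At
position \(i\) it adds the sum, over \(t\in S_i\), of \(x_{i,j}(t)\)
times the weight of \(t\). This amount depends only on the current
letter. At each end mark on track \(j\) it tests the integer. If the
integer is zero, it is ready for the next segment. If not, the
automaton records this fact and stops using the stack.

Hence \(V_j\) has an unambiguous grammar \cite[Chapter~10]{ref:hu}. In
this grammar, turn each terminal \(\gamma\) into a variable with the
single production \(\gamma\to\pi(\gamma)\). Since \(\pi\) is injective
on \(V\), the result is an unambiguous grammar for \(\pi(V_j)\).

Now take \(w\in\Gamma^+\) and its annotation in \(V\). The rank over
\(\Q\) of a family of integer vectors is at least the rank of its
reduction modulo \(2\). The two spaces of circulations have the same
dimension, so conditions~(\ref{cond:flow}) and~(\ref{cond:span}) imply
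that the segment vectors span all circulations over \(\Q\). By
Lemma~\ref{lem:circulation}, we have \(w\in K\) exactly when one of
these vectors has nonzero weight. Thus
\[
 K\cap\Gamma^+=\pi(V_1)\cup\cdots\cup\pi(V_e).
\]
If \(K\) contains the empty word, add it as one more language in the
union.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part~(a), let \(L\subseteq\Sigma^*\) be context-free and not
regular. By Theorem~\ref{thm:dfinite}, the series \(f_{\tau(L)}\) is
not D-finite, and in particular is not algebraic.

Choose distinct binary words of a common length \(c\geq1\) for the
symbols of \(\Sigma\cup\{\#\}\), and let \(h\) be the resulting
injective homomorphism. Rational transductions are closed under
composition, so \(K=h(\tau(L))\) is an image of \(L\) under a rational
transduction. It is context-free, and
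\[
 f_K(z)=f_{\tau(L)}(z^c).
\]
If \(K\) had an unambiguous grammar, this series would be algebraic
over \(\Q(z)\), and hence over the subfield \(\Q(z^c)\), over which
\(\Q(z)\) has finite degree. Then \(f_{\tau(L)}\) would be algebraic.
So \(K\) is inherently ambiguous.

For part~(b), take the nonregular context-free language \(Z\). By
Theorem~\ref{thm:union}, each of its images is a union of some finite
number \(k\) of unambiguous context-free languages. Joining their
grammars under a new start symbol gives a grammar with at most \(k\)
parse trees for each word.
\end{proof}

Part~(a) used nothing about unambiguous grammars except their
generating functions. By Theorem~\ref{thm:dfinite}, no family of
languages with D-finite generating functions contains a cone other than
the regular languages. This applies, for instance, to the languages of
weakly-unambiguous Parikh automata \cite{ref:bckn}. In part~(b), the
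bound \(k\) depends on the transduction. We do not know whether one
bound \(k\geq2\) can serve for all languages of a cone that contains a
nonregular language.

\section{Declaration of AI usage}

The proofs and the text of this paper were produced by Claude, a large
language model. They have not been checked by a human referee.

\end{document}
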